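\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\partial}

\begin{document}
\title{On the holomorphic normalization of singular Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte et autonome, petits diviseurs compris, des
th\'eor\`emes de Stolovitch sur les structures de Poisson de partie lin\'eaire
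$\C^p\ltimes\C^n$. Chacun des deux \'enonc\'es est en d\'efaut pour certaines
r\'esonances; nous d\'eterminons exactement quand sa conclusion est vraie.
\end{abstract}
\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We give a short self-contained proof, small divisors included, of Stolovitch's
theorems on Poisson structures with linear part $\C^p\ltimes\C^n$. Each of the
two statements fails for certain resonances; we determine exactly when its
conclusion holds.
\end{abstract}

\section{Introduction}

A holomorphic {\bf Poisson structure} is a bivector field $P$ whose bracket
$\{f,g\}=P(df,dg)$ obeys the Jacobi identity. Weinstein's splitting theorem
\cite{We} reduces local questions to germs that vanish at a point.
{\bf All our Poisson structures are germs at the origin, and vanish there.}

The linear part of such a germ encodes a Lie algebra. When this algebra is
semisimple, the germ is linearizable, by Conn \cite{Co}. For the solvable
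algebras $\C^p\ltimes\C^n$ and their real forms, nonresonant cases were treated
by Dufour \cite{Du1,Du2} and Dufour--Zhitomirskii \cite{DZ}. Stolovitch
\cite[Th\'eor\`emes 3.1 and 3.2]{St2} allowed resonances. He stated a holomorphic
normal form, and a finer one for structures of rank $2p$. His argument relies on
a version with parameters of his theorem on commuting vector fields \cite{St1}.
It continues with inductions on the Jacobi identity and, in rank $2p$, with
theorems of Frisch and Saito and a sequence of overdetermined differential
systems. Romanovski and Walcher \cite{RW} have since given an elementary proof of
the theorem on vector fields, along the lines of Bruno's iteration \cite{Br}.

The proof given here uses none of these results. It has three steps.
\begin{itemize}
\item We estimate the Taylor polynomials of a single formal normalizing series.
No infinite composition of coordinate changes is formed and no remainder is
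tracked. The induction carries one inequality, and is uniform in parameters.
\item A comparison of lowest order terms shows that the whole Poisson tensor is
then resonant. The Poincar\'e lemma reduces its diagonal quadratic terms.
\item In rank $2p$ we divide monomial by monomial, straighten $p$ vector fields
at once, and use the Poincar\'e lemma again. The result is the linear structure
itself.
\end{itemize}

{\bf The two theorems of \cite{St2} are not true exactly as stated} (we refer
throughout to the arXiv text). Examples \ref{ex1} and \ref{ex2} satisfy all their
hypotheses and not their conclusions. Each theorem lacks one condition, called
(C) and (R) below, which is automatic outside special resonances. We show that
these conditions are necessary and sufficient. So we obtain each conclusion of
\cite{St2} in every case where it is true.

Several ideas are borrowed. Distinguished normalizations, the doubling of the
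degree and the nilpotent operator of Section \ref{sec4} are Bruno's \cite{Br}
(see also \cite{Ma}); their use for families is Stolovitch's \cite{St1}.
Correcting an approximate conjugacy while keeping the vector field fixed is
familiar in KAM theory \cite{LGJV}. Lemma \ref{inv} is a case of the principle,
stressed by Zung \cite{Zu}, that a tensor preserved by a system is preserved by
its torus action. The reductions of Section \ref{sec2}, the rescaling
$x_i\mapsto e^{\gamma_i(y)}x_i$ and the idea of dividing by the Hamiltonian fields
come from \cite{St2}, which credits the last one to Dufour. Example \ref{ex1} is
built on the rational dynamical $r$-matrix of $\mathfrak{sl}_2$ \cite{EV}, read as
a Poisson structure as in \cite{Xu}.

\subsection{Notation}

The coordinates are $(x,y)\in\C^n\times\C^p$, and $\cI$ is the ideal generated by
$x_1,\dots,x_n$. A multivector field is {\bf vertical} if it involves no
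$\p_{y_k}$. We write $J^m$ for truncation at degree $m$ in $x$, and $(e_i)$ for
the standard basis of $\mathbb Z^n$. Let $E_i=x_i\p_{x_i}$. We fix linearly
independent vector fields
$$
S_k=\sum_{i=1}^n\lambda_{ki}E_i\qquad(1\le k\le p),
$$
and denote by $\fh\subset\ft$ the complex vector spaces spanned by the $S_k$ and
by the $E_i$. Put $\lambda_i=(\lambda_{1i},\dots,\lambda_{pi})\in\C^p$ and
$(q,\lambda)=\sum q_i\lambda_i$. {\bf We number the $x_i$ so that
$\lambda_1,\dots,\lambda_p$ are independent.} Thus $\ft=\fh\oplus\fm$, where $\fm$
is spanned by $E_{p+1},\dots,E_n$.

\subsection{Normal forms of vector fields}

A tensor $T$ has {\bf weight} $\alpha\in\C^p$ if its Lie derivative along $S_k$ is
$\alpha_kT$ for every $k$. It is {\bf invariant} if it has weight $0$. Monomial
tensors have a weight, and $[T]_\alpha$ is the sum of the terms of weight $\alpha$
in the Taylor series of $T$. A map $\phi$ of $\C^n$ is decomposed in the same way
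as the vector field $\sum\phi_i\p_{x_i}$.

Let $|\alpha|=\max_k|\alpha_k|$, and let $\omega_j$ be the least nonzero value of
$|(Q,\lambda)-\lambda_i|$ for $1\le i\le n$, $Q\in\mathbb N^n$, $2\le|Q|\le2^j$.

\begin{defi}
The family $S$ is {\bf Diophantine} if $\sum_{j\ge1}2^{-j}\log(1/\omega_j)<+\infty$.
Vector fields $X_k=S_k+O(|x|^2)$ on $(\C^n,0)$ are {\bf formally completely
integrable} if some formal diffeomorphism $\psi$, tangent to the identity,
satisfies $\psi^*X_k=\sum_l\hat a_{kl}S_l$ for all $k$, with invariant formal
series $\hat a_{kl}$. We call $\psi$ a {\bf normalization}.
\end{defi}

\subsection{Normal forms of Poisson brackets}

A bivector field $P$ is Poisson if and only if $[P,P]=0$, where the Schouten
bracket is given by
\begin{equation}\label{sch}
\begin{split}
[A\wedge B,A'\wedge B']={}&[A,A']\wedge B\wedge B'-[A,B']\wedge B\wedge A'\\
&-[B,A']\wedge A\wedge B'+[B,B']\wedge A\wedge A'.
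\end{split}
\end{equation}
Our linear model, and an operator on vertical multivector fields, are
$$
\cL=\sum_kS_k\wedge\p_{y_k},\qquad
\delta T=\sum_kS_k\wedge\frac{\p T}{\p y_k}.
$$
If $S_k$ is read as $dy_k$, then $\delta$ is the exterior derivative in $y$.

\begin{lemm}\label{gauge}
\begin{enumerate}
\item Let $T$ be an invariant vertical bivector field. Then $\cL+T$ is Poisson if
and only if $2\delta T+[T,T]=0$.
\item Let $\gamma=\sum\gamma_i(y)E_i$, or $\gamma=\sum\gamma_l(x,y)S_l$ with
invariant $\gamma_l$. Suppose that $\gamma$ vanishes for $y=0$. Then its time one
flow $G$ is tangent to the identity, preserves the $S_k$, and satisfies
$G_*\cL=\cL+\delta\gamma$.
\end{enumerate}
\end{lemm}
\begin{proof}
By (\ref{sch}), $[\cL,\cL]=0$ and $[\cL,T]=\delta T$. The field $\gamma$ vanishes
to second order at $0$, and commutes with $S_k$ and with $\p\gamma/\p y_k$. Hence
$G_*\p_{y_k}=\p_{y_k}+\p\gamma/\p y_k$.
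\end{proof}

A vertical multivector field has a unique expansion
\begin{equation}\label{exp}
T=\sum_{q\in\mathbb Z^n,\ q_i\ge-1}x^q\,T_q(y),\qquad T_q(y)\in{\textstyle\bigwedge}\ft,
\end{equation}
in which $T_q$ is divisible by $E_i$ whenever $q_i=-1$. We view $q$ as the linear
form on $\ft$ with $q(E_i)=q_i$. Then $T$ is invariant if and only if every $q$
that occurs vanishes on $\fh$.

\section{Setting and first reductions}\label{sec2}

Let $P$ be a Poisson structure with linear part $\cL$. {\bf We assume from now on
the hypotheses (H) of \cite{St2}}:
\begin{itemize}
\item[(H1)] $\lambda_i\ne\lambda_j$ for $i\ne j$;
\item[(H2)] $\lambda_i\ne0$ for all $i$;
\item[(H3)] $\lambda_i+\lambda_j\ne0$ for all $i,j$;
\item[(H4)] $\lambda_i+\lambda_j\ne\lambda_r$ for all $i,j,r$;
\item[(H5)] $\{y_k,y_l\}=0$ for all $k,l$.
\end{itemize}
The Hamiltonian fields $X_k=\{\,\cdot\,,y_k\}$ are vertical and commute, and
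$$
P=\sum_kX_k\wedge\p_{y_k}+\tilde P,\qquad
\tilde P=\sum_{i<j}\{x_i,x_j\}\,\p_{x_i}\wedge\p_{x_j}.
$$

\begin{lemm}\label{prep}
After a change of coordinates that is tangent to the identity and keeps (H5), we
have $X_k=S_k+O(|x|^2)$ and $\{x_i,x_j\}\in\cI^2$.
\end{lemm}
\begin{proof}
By (H1) and (H2), a generic constant combination $X$ of the $X_k$ has distinct
nonzero eigenvalues in the $x$ directions. Its zeros form a graph
$x=\xi(y)=O(|y|^2)$, which we translate to $x=0$. A change $x\mapsto M(y)x$ with
$M(0)=I$ then diagonalizes $D_xX(0,y)$. Since $X_k$ commutes with $X$, it has the
form $\sum_i\lambda_{ki}(y)E_i+O(|x|^2)$. Equivalently, for all functions $f(y)$,
\begin{equation}\label{Lam}
\{x_i,f\}\equiv x_i\,\Lambda_if\pmod{\cI^2},\qquad
\Lambda_i=\sum_k\lambda_{ki}(y)\p_{y_k}.
\end{equation}
Suppose that all $\{x_i,x_j\}$ lie in $\cI^d$, with $d\le2$. Then
$\{\cI^2,x_j\}\subset\cI^{d+1}$, and the Jacobi identity
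$X_k\{x_i,x_j\}=\{X_kx_i,x_j\}+\{x_i,X_kx_j\}$ gives
$$
\bigl(X_k-\lambda_{ki}(y)-\lambda_{kj}(y)\bigr)\{x_i,x_j\}\equiv
x_ix_j(\Lambda_i\lambda_{kj}-\Lambda_j\lambda_{ki})\pmod{\cI^{d+1}}.
$$
The operator on the left multiplies a monomial $x^Q$ of degree $d$ by the $k$th
entry of $(Q,\lambda(y))-\lambda_i(y)-\lambda_j(y)$. For $d=0$ and $d=1$, this is
a unit for some $k$, by (H3) and (H4), and the right side vanishes. Hence
$\{x_i,x_j\}\in\cI^2$. For $d=2$, the coefficient of $x_ix_j$ gives
$[\Lambda_i,\Lambda_j]=0$. A change of $y$, tangent to the identity, therefore
makes the frame $\Lambda_1,\dots,\Lambda_p$ constant. The other $\Lambda_i$ commute
with this frame, so they are constant too. We conclude by (\ref{Lam}).
\end{proof}

\section{Main results}

{\bf We fix coordinates as in Lemma \ref{prep}, and assume that $S$ is Diophantine
and that $X_1(\cdot,y),\dots,X_p(\cdot,y)$ are formally completely integrable for
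each $y$ near $0$.} A {\bf transformation} is a germ of biholomorphism of
$(\C^{n+p},0)$ tangent to the identity.

\begin{rem}
In \cite{St2} the formal normal form is required to be holomorphic in $y$ near a
``good'' compact neighbourhood of $0$, which implies our assumption. The
conclusions there hold on some smaller good compact, for which one may take a
closed polydisc. They are therefore statements about germs, as ours are.
\end{rem}

Let $g_{ij}(y)$ be the coefficient of $x_ix_j$ in $\{x_i,x_j\}$, and put
$g=\tilde P_0=\sum_{i<j}g_{ij}E_i\wedge E_j$. Consider the condition
\begin{equation}\tag{C}
\delta g=0,\quad\text{that is,}\quad
\Lambda_ig_{jr}+\Lambda_jg_{ri}+\Lambda_rg_{ij}=0\ \text{ for all }i,j,r.
\end{equation}

\begin{theo}\label{th1}
\begin{enumerate}
\item There is a transformation $\Phi$ such that
\begin{equation}\label{nf}
\begin{split}
\Phi_*P={}&\sum_{k}\Bigl(\sum_la_{kl}S_l\Bigr)\wedge\p_{y_k}
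+\sum_{i<j}c_{ij}\,x_ix_j\,\p_{x_i}\wedge\p_{x_j}\\
&+\sum_{i<j}\ \sum_{\substack{|Q|\ge2,\ Q\ne e_i+e_j\\(Q,\lambda)=\lambda_i+\lambda_j}}
g_{ijQ}(y)\,x^Q\,\p_{x_i}\wedge\p_{x_j},
\end{split}
\end{equation}
where the $a_{kl}(x,y)$ are holomorphic and invariant, and $c_{ij}=g_{ij}(y)$.
\item The form (\ref{nf}) can be reached with constants $c_{ij}$, equal to zero
for $i\le p$, if and only if (C) holds.
\item Condition (C) is automatic if there is no relation
$\lambda_i+\lambda_j=\lambda_r+\lambda_s$ with four distinct indices.
\end{enumerate}
\end{theo}

The normal form in part 2 is the conclusion of \cite[Th\'eor\`eme 3.1]{St2}, where
it is asserted without (C).

\begin{ex}\label{ex1}
Take $n=4$, $p=2$, $\rho=1/(1+y_1)$, and
\begin{gather*}
S_1=E_1-E_2+E_3-E_4,\qquad S_2=4E_1+5E_2+6E_3+7E_4,\\
A=x_1\p_{x_2}+x_3\p_{x_4},\qquad B=x_2\p_{x_1}+x_4\p_{x_3},\qquad
P=\cL+\rho\,A\wedge B.
\end{gather*}
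The fields $A$ and $B$ have opposite weights, and $[A,B]=S_1$. So
$T=\rho A\wedge B$ is invariant, and
$2\delta T+[T,T]=2(\rho'+\rho^2)S_1\wedge A\wedge B=0$. Thus $P$ is Poisson. The
eigenvalues of $S_2$ alone give (H1)--(H4). The family $S$ is Diophantine because
its eigenvalues are integers, and $X_k=S_k$. However
$$
g=-\rho\,(E_1\wedge E_2+E_3\wedge E_4),\qquad
\delta g=\rho^2S_1\wedge(E_1\wedge E_2+E_3\wedge E_4)\ne0 .
$$
So $P$ does not have the normal form of \cite{St2}. Lemma 5.3 there derives (C)
from the Jacobi identity, but omits the product of the term $x_rx_s$ of
$\{x_i,x_j\}$ with the term $x_ix_j$ of $\{x_r,x_s\}$.
\end{ex}

Call $\cL$ {\bf nonresonant} if $(q,\lambda)\ne0$ for every nonzero
$q\in\mathbb Z^n$ whose entries are $\ge-1$, with at most two equal to $-1$. The
following corollary of \cite{St2}, due to \cite{DZ} for $p=1$, needs no change.

\begin{coro}
If $S$ is Diophantine and $\cL$ is nonresonant, some transformation takes $P$ to
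$\cL+\sum_{p<i<j}c_{ij}E_i\wedge E_j$ with constant $c_{ij}$. No assumption of
formal integrability is needed.
\end{coro}
\begin{proof}
Let $R_k$ be the terms of the $X_k$ of lowest degree $d\ge2$. Commutation gives
$\alpha_k[R_l]_\alpha=\alpha_l[R_k]_\alpha$, and the weight $0$ does not occur. So
$R_k=[S_k,U]$ for some $U$, and these terms can be removed. By induction the $X_k$
are formally linearizable. Apply Theorem \ref{th1}: the last sum in (\ref{nf}) is
empty and, as the proof will show, $a=a(0,y)=I$.
\end{proof}

\begin{theo}\label{th2}
Suppose also that $P$ has generic rank $2p$. The following are equivalent.
\begin{itemize}
\item[(i)] Some transformation takes $P$ to
$\sum_k\bigl(\sum_lb_{kl}(x)S_l\bigr)\wedge\p_{y_k}$, with holomorphic invariant
$b_{kl}$.
\item[(ii)] Some transformation takes $P$ to $\cL$.
\item[(R)] Near $0$, the rank of $P$ is less than $2p$ at every point where
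$X_1,\dots,X_p$ are linearly dependent.
\end{itemize}
They all hold if $\fh$ contains none of the fields $E_i-E_j$, $i\ne j$.
\end{theo}

Property (i) is the conclusion of \cite[Th\'eor\`eme 3.2]{St2}, asserted there
whenever $n>p+1$. The proof there takes for granted that all $p\times p$ minors of
$(\lambda_{ki})$ are nonzero. If they are, and $n>p+1$, a nonzero element of $\fh$
has at least three nonzero eigenvalues, so the last assertion of
Theorem~\ref{th2} applies. It also applies when $p=1$, by (H3).

\begin{ex}\label{ex2}
Take $n=4$, $p=2$, and
$$
S_1=E_1-E_2,\quad S_2=4E_1+6E_2+5E_3+7E_4,\quad
P=\cL+x_3^2\,\p_{x_1}\wedge\p_{x_2}.
$$
The last term $T$ is invariant and $\delta T=[T,T]=0$, so $P$ is Poisson. Our
standing assumptions hold as in Example \ref{ex1}. Since
$T\wedge T=S_1\wedge T=0$, the generic rank is $4$. At $x=(0,0,t,0)$, $t\ne0$, we
have $X_1=0$, while $P=5t\,\p_{x_3}\wedge\p_{y_2}+t^2\p_{x_1}\wedge\p_{x_2}$ has
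rank $4$. So (R) fails, and (i) fails with it.
\end{ex}

\section{Normal form of a commuting family of vector fields}\label{sec4}

We now prove the theorem of Bruno and Stolovitch \cite{Br,St1}, with parameters.

\begin{theo}\label{vf}
Let $X_k=S_k+f_k$, with $f_k=O(|x|^2)$, be holomorphic vertical vector fields that
are formally completely integrable for each $y$ near $0$. If $S$ is Diophantine,
there is a holomorphic map $\phi(x,y)=x+O(|x|^2)$ such that
$\phi(\cdot,y)^*X_k=\sum_la_{kl}S_l$. The $a_{kl}$ are holomorphic and invariant,
and $a(0,y)=I$.
\end{theo}

We fix $y$ and drop it from the notation.

\begin{lemm}\label{dist}
There is a normalization $\hat\phi$ with $[\hat\phi]_0=\id$. Its coefficients are
holomorphic in $y$, and $\hat N_k:=\hat\phi^*X_k$ satisfies
\begin{equation}\label{res}
\hat N_k=S_k+[f_k\circ\hat\phi]_0 .
\end{equation}
\end{lemm}
\begin{proof}
Let $\psi$ be any normalization. The formal diffeomorphism $\sigma=[\psi]_0$
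preserves the $S_k$, so composing on the right with $\sigma^{-1}$ preserves
weights. Thus $\hat\phi=\psi\circ\sigma^{-1}$ is a normalization and
$[\hat\phi]_0=\id$. Formula (\ref{res}) is the part of weight $0$ of the equation
$D\hat\phi\,\hat N_k=X_k\circ\hat\phi$.

In degree $d$, this equation expresses $[S_k,\hat\phi^{(d)}]+\hat N_k^{(d)}$ as a
polynomial in the coefficients of $X$ and in those of $\hat\phi,\hat N$ of lower
degree. Here $\hat N_k^{(d)}$ has weight $0$, and $\hat\phi^{(d)}$ has no term of
weight $0$. By induction, all coefficients are fixed polynomials in those of $X$.
\end{proof}

For a series with scalar, vector or matrix coefficients, let
$\|f\|_r=\sum_Q|f_Q|\,r^{|Q|}$, where $|f_Q|$ is the sum of the moduli of the
entries. This norm is submultiplicative and is not increased by truncation. For
vector fields, $\|W\|_r=\sum_\alpha\|[W]_\alpha\|_r$. A polynomial $f$ of degree
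$\le d$ with $f(0)=0$ satisfies $\|f\|_1\le\|Df\|_1\le d\|f\|_1$. We put
$\phi_m=J^m\hat\phi$ and replace $\omega_j$ by $\min(1,\omega_j)$.

\begin{lemm}\label{double}
There are $\varepsilon>0$ and $C\ge1$, depending only on $S$, with the following
property. If $\|f_k\|_2\le\varepsilon$ for all $k$, then for $m=2^j$ and
$0<r\le1$,
$$
\|D\phi_m-I\|_r\le\tfrac12\quad\Longrightarrow\quad
\|D(\phi_{2m}-\phi_m)\|_r\le C\,m^2\,\omega_{j+1}^{-2}.
$$
\end{lemm}
\begin{proof}
Replacing $X_k(x)$ by $r^{-1}X_k(rx)$, we may take $r=1$, and we omit this index.
Constants $C$ depend only on $S$. Write $\phi=\phi_m$ and $\omega=\omega_{j+1}$.

{\it The data are bounded.} Each component of $\phi$ has norm at most $2$, so
$\|f_k\circ\phi\|\le\varepsilon$. Hence $Y_k=\phi^*X_k=(D\phi)^{-1}X_k\circ\phi$
has norm at most $C$. Put $N_k=J^m\hat N_k=\sum_la_{kl}S_l$, where the $a_{kl}$
are invariant polynomials of degree $<m$. By (\ref{res}),
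$N_k-S_k=J^m[f_k\circ\phi]_0$ has norm at most $\varepsilon$. Its $i$th component
is $x_i\sum_l(a-I)_{kl}\lambda_{li}$, and $(\lambda_{li})$ has rank $p$. So
$\|a-I\|\le\frac12$ if $\varepsilon$ is small. Then $b=a^{-1}$ is invariant,
$\|b\|\le C$ and $\|Da\|\le m$.

{\it The linear equation.} Write $\hat\phi=\phi\circ(\id+\hat U)$. Then $\hat U$
has order $>m$, and $(I+D\hat U)\hat N_k=Y_k\circ(\id+\hat U)$. In particular
$Y_k-N_k$ has order $>m$, as does $\hat N_k-N_k$. Let $U=J^{2m}\hat U$, and let
$\equiv$ denote equality up to degree $2m$ inclusive. Taylor's formula gives
\begin{equation}\label{lin}
\hat N_k+[N_k,U]\equiv Y_k,\qquad \phi_{2m}-\phi\equiv D\phi\,U .
\end{equation}

{\it Nonzero weights.} Let $\alpha\ne0$ be a weight that occurs in $U$, and put
$W=[U]_\alpha$. Since $N_k$ and $\hat N_k$ are invariant, (\ref{lin}) yields
$$
\sum_sa_{ks}\alpha_sW-\sum_sW(a_{ks})S_s\equiv[Y_k]_\alpha .
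$$
Choose $l$ with $|\alpha_l|\ge\omega$. Multiplying by $b_{lk}$ and summing over
$k$, we get
$$
(\alpha_l-T_l)W\equiv[Z_l]_\alpha,\qquad
Z_l=\sum_kb_{lk}Y_k,\qquad T_lW=\sum_{k,s}b_{lk}W(a_{ks})S_s .
$$
The operator $T_l$ does not lower the order, and has norm at most $Cm$. Its values
are combinations of the $S_s$, which annihilate $a$; hence $T_l^2=0$. Therefore
$W=J^{2m}(\alpha_l^{-1}+\alpha_l^{-2}T_l)[Z_l]_\alpha$. Summing over $\alpha$,
$$
\|U-[U]_0\|\le Cm\,\omega^{-2}\sum_l\|Z_l\|\le Cm\,\omega^{-2}.
$$

{\it Weight zero.} The map $\phi_{2m}-\phi$ has no term of weight $0$. By
(\ref{lin}), $[U]_0\equiv-[(D\phi-I)U]_0$, so $\|[U]_0\|\le\frac12\|U\|$. Thus
$\|U\|\le2\|U-[U]_0\|$, and finally
$\|D(\phi_{2m}-\phi)\|\le2m\cdot\frac32\|U\|\le Cm^2\omega^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vf}]
After a dilation in $x$, we have $\|f_k\|_2\le\varepsilon$ for all $y$ in a small
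polydisc. Define
$$
B_j=2^{j+2}\cdot C\,4^j\omega_{j+1}^{-2},\qquad r_0=1,\qquad
r_{j+1}=B_j^{-1/2^j}r_j .
$$
The Diophantine condition says that $r_j$ decreases to a limit $r_\infty>0$. We
claim that
$$
\|D\phi_{2^j}-I\|_{r_j}\le\tfrac12-2^{-j-1}.
$$
This is clear for $j=0$. Assume it for $j$, and let $m=2^j$. As
$D(\phi_{2m}-\phi_m)$ has order $\ge m$, Lemma \ref{double} gives
$$
\|D(\phi_{2m}-\phi_m)\|_{r_{j+1}}\le(r_{j+1}/r_j)^m\,Cm^2\omega_{j+1}^{-2}=2^{-j-2},
$$
which proves the claim for $j+1$. So $\|D\hat\phi-I\|_{r_\infty}\le\frac12$ for
every $y$, and $\hat\phi$ is holomorphic in $(x,y)$. The same is then true of
$\hat N_k=\sum_l\hat a_{kl}S_l$, and of $\hat a$, because $(\lambda_{li})$ has rank
$p$. Comparing linear parts gives $\hat a(0,y)=I$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Let $h_t(x,y)=(tx,y)$. By Lemma \ref{prep}, $h_t^*P$ tends, as $t\to0$, to a
Poisson structure
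$$
P^\circ=\cL+\pi,
$$
where $\pi$ is the part of $\tilde P$ that is quadratic in $x$. If a
transformation $\Phi$ preserves $\{x=0\}$, then $h_t^{-1}\circ\Phi\circ h_t$ tends
to a map $\Phi^\circ(x,y)=(M(y)x,\psi(y))$, and
$(\Phi_*P)^\circ=\Phi^\circ_*P^\circ$.

Apply the change of coordinates $(x,y)\mapsto(\phi(x,y),y)$ of Theorem \ref{vf}.
Its limit is the identity, so $P^\circ$ and $g$ are unchanged, and $\tilde P$ is
still $O(|x|^2)$. It preserves the functions $y_k$, so their Hamiltonian fields
are now $X_k=\sum_la_{kl}S_l$.

\begin{lemm}\label{inv}
In these coordinates $P$ is invariant.
\end{lemm}
\begin{proof}
The field $X_k$ preserves $P$ and has weight $0$, so it preserves each
$[P]_\alpha$. Suppose that $[P]_\alpha\ne0$, and let $T$ be its homogeneous part
of lowest degree in $(x,y)$. Since $X_k-S_k$ vanishes to second order,
$0=[S_k,T]=\alpha_kT$ for all $k$. Thus $\alpha=0$.
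\end{proof}

This proves part 1.

\medskip
{\it Part 2, sufficiency.} Use $\ft=\fh\oplus\fm$ and read $S_k$ as $dy_k$. Then
$g$ is the sum of a $2$-form in $y$, a $1$-form with values in $\fm$, and a
function with values in $\bigwedge^2\fm$. Condition (C) says that all three are
closed. By the Poincar\'e lemma,
$$
g+\delta\gamma=c,\qquad c\in{\textstyle\bigwedge^2}\fm\ \text{constant},\qquad
\gamma=\sum\gamma_i(y)E_i,\quad\gamma(0)=0 .
$$
The map $G$ of Lemma \ref{gauge} is $x_i\mapsto e^{\gamma_i(y)}x_i$. It preserves
the $y_k$ and the $S_k$, and hence the shape (\ref{nf}). It adds $\delta\gamma$ to
$\cL$ and multiplies each term $x^q\pi_q$ by $e^{-q(\gamma)}$. So it replaces $g$
by $c$, as required.

\medskip
{\it Part 2, necessity.} Suppose that a transformation $\Phi$ takes $P$ to
(\ref{nf}), with $c=\sum_{i<j}c_{ij}E_i\wedge E_j$ constant. Then $a(0)=I$. By
(H2), both structures vanish exactly on $\{x=0\}$, so $\Phi^\circ$ is defined,
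with $M(0)=I$. Comparing the coefficients of the $\p_{y_k}$ in
$\Phi^\circ_*P^\circ=(\Phi_*P)^\circ$, we find $M(y)\,\fh\,M(y)^{-1}=\fh$. By
(H1), $M(y)$ permutes the coordinate axes, and by continuity it is diagonal. Thus
$\Phi^\circ=(\id\times\psi)\circ G$, with $G$ as above for some $\gamma(y)$. This
map replaces $g$ by $(g+\delta\gamma)\circ\psi^{-1}$. So $g+\delta\gamma=c$, and
$\delta g=0$.

\medskip
{\it Part 3.} By Lemmas \ref{inv} and \ref{gauge}, $2\delta\pi+[\pi,\pi]=0$. An
exponent of $\pi$ in (\ref{exp}) has the form $q=e_r+e_s-e_i-e_j$, with $i\ne j$
and $(q,\lambda)=0$. If $q\ne0$, then $\{r,s\}$ and $\{i,j\}$ are disjoint by
(H1), and so $r=s$ by assumption. Then $-q$ has an entry $-2$ and is not an
exponent of $\pi$. The term of exponent $0$ in the identity is therefore
$2\delta g+[g,g]=0$, and $[g,g]=0$ because the $E_i$ commute. \qed

\section{Proof of Theorem \ref{th2}}

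We keep the coordinates of Lemma \ref{inv}. They have the same functions $y_k$ as
the original ones, so (R) is unaffected. Let $\Omega=S_1\wedge\dots\wedge S_p$.
The part of $P^{\wedge(p+1)}=0$ that contains all the $\p_{y_k}$ gives
$\det a\cdot\tilde P\wedge\Omega=0$. Hence
\begin{equation}\label{rank}
\tilde P_q\wedge\Omega=0\quad\text{for every }q .
\end{equation}
Recall that an element of $\bigwedge\ft$ is annihilated by $\Omega$ if and only if
it lies in the ideal generated by $\fh$. Call a nonzero term $x^q\tilde P_q$
{\bf exceptional} if $q$ has two entries $q_i=q_j=-1$.

\begin{lemm}\label{exc}
If $\tilde P$ has such a term, then $E_i-E_j\in\fh$ and (R) fails.
\end{lemm}
\begin{proof}
Here $\tilde P_q$ is a multiple of $E_i\wedge E_j$. By (\ref{rank}), $\fh$ meets
the plane spanned by $E_i$ and $E_j$ nontrivially. Since $q$ vanishes on $\fh$,
the intersection is the line through $E_i-E_j$.

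The function $\{x_i,x_j\}$ is not identically zero on $\{x_i=x_j=0\}$. Take a
point of this subspace, as close to $0$ as we like, at which $\{x_i,x_j\}$ and all
the other $x_r$ are nonzero. There the $X_k$ span a space of dimension $p-1$, and
have no component along $\p_{x_i}$ or $\p_{x_j}$. So the span of
$dy_1,\dots,dy_p,dx_i$ is isotropic for $P$, and its image under $P$ has dimension
$p$. Hence $P$ has rank at least $2p$ at this point.
\end{proof}

\begin{lemm}\label{div}
\begin{enumerate}
\item If $\tilde P$ has no exceptional term, then $\tilde P=\sum_lS_l\wedge A_l$,
with holomorphic invariant vertical fields $A_l$ that vanish for $x=0$.
\item An invariant holomorphic vector field $W$ with $W\wedge\Omega=0$ is a
combination of the $S_l$ with holomorphic invariant coefficients.
\end{enumerate}
\end{lemm}
\begin{proof}
1. If $q\in\mathbb N^n$, then (\ref{rank}) gives $\tilde P_q=\sum S_l\wedge w_l$
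with $w_l\in\ft$. If exactly one $q_i$ is $-1$, then $\tilde P_q=E_i\wedge w$, and
$E_i\notin\fh$ because $q(E_i)\ne0$. By (\ref{rank}), $w\in\fh+\C E_i$, so
$\tilde P_q=\sum S_l\wedge w_l$ with $w_l\in\C E_i$. In both cases $x^qw_l$ is
holomorphic, invariant, and of degree $\ge1$ in $x$. The $w_l$ can be obtained
from $\tilde P_q$ by one of $n+1$ fixed linear maps, so the sums over $q$
converge.

2. The field $W$ is vertical and each $W_q$ lies in $\fh$. If $q_i=-1$, then
$W_q\in\C E_i$ and $q(W_q)=0$, so $W_q=0$. Only $q\in\mathbb N^n$ remain, and we
expand $W_q$ in the basis $(S_l)$.
\end{proof}

\begin{lemm}\label{linz}
If $\tilde P$ has no exceptional term, then (ii) holds.
\end{lemm}
\begin{proof}
By Lemma \ref{div},
$$
P=\sum_lS_l\wedge V_l,\qquad V_l=\sum_ka_{kl}\p_{y_k}+A_l .
$$
The $V_l$ are invariant and $V_l(0)=\p_{y_l}$. By (\ref{sch}), the equation
$[P,P]=0$ reads $\sum_{k<l}[V_k,V_l]\wedge S_k\wedge S_l=0$. Fix $k<l$ and
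multiply by all the other $S_s$. This gives $[V_k,V_l]\wedge\Omega=0$. Now put
$$
F(x,y)=\exp(y_1V_1)\circ\dots\circ\exp(y_pV_p)\,(x,0).
$$
This is a transformation, and it preserves the $S_k$. Near a point $(x,0)$ with
$x_1\cdots x_n\ne0$, the orbits of $S$ are the fibres of a submersion $\kappa$.
The $V_l$ descend to commuting fields $\bar V_l$ on its base, so
$\kappa\circ F(x,y)=\exp(\sum y_l\bar V_l)(\kappa(x,0))$. Hence the invariant
field $W_l=F^*V_l-\p_{y_l}$ is tangent to the orbits. That is,
$W_l\wedge\Omega=0$ on an open set, and so everywhere. By Lemma \ref{div},
$$
F^*P=\cL+\beta,\qquad\beta=\sum_lS_l\wedge W_l=\sum_{k<l}\beta_{kl}\,S_k\wedge S_l,
$$
with holomorphic invariant $\beta_{kl}$. Clearly $[\beta,\beta]=0$, so
$\delta\beta=0$ by Lemma \ref{gauge}. The $S_k$ are independent on a dense open
set, so the form $\sum\beta_{kl}\,dy_k\wedge dy_l$, with $x$ as a parameter, is
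closed. Integrating radially in $y$, we get invariant functions $\gamma_l$, zero
for $y=0$, such that $\gamma=\sum\gamma_lS_l$ satisfies $\delta\gamma=-\beta$. The
flow $G$ of $\gamma$ preserves $\beta$, and Lemma \ref{gauge} gives
$G_*F^*P=\cL$.
\end{proof}

Lemmas \ref{exc} and \ref{linz} show that (R) implies (ii), and that (ii) holds if
$\fh$ contains no $E_i-E_j$. Plainly (ii) implies (i).

Finally, assume (i), with transformation $\Phi$; then $b(0)=I$. The $X_k$ are
dependent exactly on the germ $Z=\{\Omega=0\}$. The germ $Z'$ on which $P$ has
rank $<2p$ lies in $Z$, since the $dy_k$ are isotropic. The structure in (i) has
rank $<2p$ exactly on $Z$, so $\Phi^{-1}(Z)=Z'\subset Z$. The decreasing sequence
of analytic germs $\Phi^{-\nu}(Z)$ is eventually constant. As $\Phi$ is
invertible, this forces $Z'=Z$, which is (R). \qed

\begin{thebibliography}{LGJV}

\bibitem[Br]{Br} A.~D. Bruno, Analytical form of differential equations,
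{\it Trans. Moscow Math. Soc.} 25 (1971), 131--288; 26 (1972), 199--239.

\bibitem[Co]{Co} J.~F. Conn, Normal forms for analytic Poisson structures,
{\it Ann. of Math.} 119 (1984), 577--601.

\bibitem[Du1]{Du1} J.-P. Dufour, Lin\'earisation de certaines structures de
Poisson, {\it J. Differential Geom.} 32 (1990), 415--428.

\bibitem[Du2]{Du2} J.-P. Dufour, Hyperbolic actions of $\mathbb R^p$ on Poisson
manifolds, in {\it Symplectic geometry, groupoids, and integrable systems}, MSRI
Publ. 20, Springer, 1991.

\bibitem[DZ]{DZ} J.-P. Dufour and M. Zhitomirskii, Classification of nonresonant
Poisson structures, {\it J. London Math. Soc.} 60 (1999), 935--950.

\bibitem[EV]{EV} P. Etingof and A. Varchenko, Geometry and classification of
solutions of the classical dynamical Yang--Baxter equation,
{\it Comm. Math. Phys.} 192 (1998), 77--120.

\bibitem[LGJV]{LGJV} R. de la Llave, A. Gonz\'alez, \`A. Jorba and J. Villanueva,
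KAM theory without action-angle variables, {\it Nonlinearity} 18 (2005), 855--895.

\bibitem[Ma]{Ma} J. Martinet, Normalisation des champs de vecteurs holomorphes
(d'apr\`es A.-D. Brjuno), S\'eminaire Bourbaki, expos\'e 564, Lecture Notes in
Math. 901, Springer, 1981.

\bibitem[RW]{RW} V.~G. Romanovski and S. Walcher, Poincar\'e--Dulac normal forms:
formal and analytic aspects, arXiv:2510.00925.

\bibitem[St1]{St1} L. Stolovitch, Singular complete integrability,
{\it Publ. Math. IH\'ES} 91 (2000), 133--210.

\bibitem[St2]{St2} L. Stolovitch, Sur les structures de Poisson singuli\`eres,
{\it Ergodic Theory Dynam. Systems} 24 (2004); arXiv:math/0402312.

\bibitem[We]{We} A. Weinstein, The local structure of Poisson manifolds,
{\it J. Differential Geom.} 18 (1983), 523--557.

\bibitem[Xu]{Xu} P. Xu, Triangular dynamical $r$-matrices and quantization,
{\it Adv. Math.} 166 (2002), 1--49.

\bibitem[Zu]{Zu} Nguyen Tien Zung, A conceptual approach to the problem of
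action-angle variables, {\it Arch. Ration. Mech. Anal.} 229 (2018), 789--833.

\end{thebibliography}
\end{document}
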